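\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}
\newtheorem*{mainthree}{Main Theorem 3}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Recurrence without ergodicity]{Exponential maps whose action on their Julia sets is recurrent but not ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponential maps $\la e^z$ are the simplest Nevanlinna functions. We prove that arbitrarily close to any bifurcation parameter there is an exponential map whose Julia set is the plane and which is recurrent for Lebesgue measure but not ergodic. Its Poincar\'e series diverges almost everywhere while its radial Julia set has zero area, so the analogue of the Hopf--Tsuji--Sullivan theorem fails for maps with finitely many singular values. More generally, every type of ergodic decomposition occurs for a recurrent exponential map.
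\end{abstract}

\maketitle

\section{Introduction}

A holomorphic map is \emph{ergodic} if every invariant set has zero or full area. It is \emph{recurrent}, or conservative, if almost every point of every measurable set returns to that set. The basic result on these properties is the dichotomy of Lyubich and McMullen for rational maps \cite{Lyu1,McM2}, extended to entire functions by Bock \cite{Boc}. Either the map has empty Fatou set and is both ergodic and recurrent, or almost every orbit in the Julia set approaches the closure, in the sphere, of the singular orbits and the essential singularity. So a recurrent map with empty Fatou set is ergodic unless its singular orbits are dense. When they are dense, the dichotomy says nothing.

Both alternatives occur among \emph{Nevanlinna functions}, the meromorphic functions with finitely many asymptotic tracts and no critical points. Ergodic examples are given in \cite{KK,CJK1}. On the other side, $e^z$ is neither recurrent \cite{Re,Lyu2} nor ergodic \cite{Lyu2}, and Skorulski \cite{Sk} found non-ergodic tangent maps. Chen, Jiang and Keen proved the following generalization.

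\begin{thma}[\cite{CJK2}]
A Nevanlinna function all of whose asymptotic values are prepoles is not ergodic, and almost every orbit accumulates exactly on its finite post-singular set.
\end{thma}

They point out that no criterion for ergodicity is known when the Julia set is the sphere, and they leave open the case of infinite, unbounded singular orbits. For the exponential family $f_\la(z)=\la e^z$, whose asymptotic values are $0$ and $\infty$, there are ergodic maps with dense singular orbit \cite{WZ} and with escaping singular orbit \cite{CW}. Cui, Huang and Wang \cite{CHW} give escaping examples that are ergodic and recurrent, and note that for escaping parameters recurrence implies ergodicity.

Kleinian groups suggest that this implication should always hold. By the Hopf--Tsuji--Sullivan theorem \cite{Su}, four properties of a hyperbolic three-manifold are equivalent: recurrence of the geodesic flow, its ergodicity, divergence of the Poincar\'e series at exponent $2$, and full area of the radial limit set. For a map $f$, the Poincar\'e series at $w$ is $\sum_n\sum_{f^n(z)=w}\|Df^n(z)\|^{-2}$, in the spherical metric. A point $z$ is \emph{radial} if, for infinitely many $n$, a spherical disk of fixed radius about $f^n(z)$ pulls back univalently to $z$. We show that the analogy fails already in the exponential family.

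Recall that $\la_0\neq 0$ is a \emph{bifurcation parameter} if the functions $\la\mapsto f_\la^n(0)$ do not form a normal family near $\la_0$.

\begin{mainone}
Arbitrarily close to any bifurcation parameter there is a $\la$ such that the Julia set of $f_\la$ is the plane and $f_\la$ is recurrent but not ergodic. Moreover, almost every orbit is dense, the Poincar\'e series diverges almost everywhere, and the radial points form a set of zero area.
\end{mainone}

In fact recurrence puts no restriction on the ergodic decomposition. By an \emph{ergodic component} we mean an invariant set of positive area that is not a disjoint union of two such sets.

\begin{maintwo}
Let $k\in\{0,1,2,\ldots,\infty\}$. The parameter in Main Theorem 1 can be chosen so that $f_\la$ has exactly $k$ ergodic components and their complement has positive area. If $k\geq2$, it can instead be chosen so that $f_\la$ has exactly $k$ ergodic components and their complement has zero area.
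\end{maintwo}

Together with the ergodic case, these are all the possibilities. The maps are limits of maps with the following property.

\begin{mainthree}
Let $2\leq k<\infty$. Arbitrarily close to any bifurcation parameter there is a $\la$ such that $f_\la^n(0)\to\infty$ and the plane is, up to a null set, the union of exactly $k$ ergodic components of $f_\la$.
\end{mainthree}

Our construction relies on the logarithmic singularity over $0$. It does not decide whether a recurrent rational map must be ergodic, and we do not treat Nevanlinna functions with three or more tracts.

Section~\ref{prelim} collects standard facts and constructs parameters with prescribed singular orbits. Section~\ref{sets} finds their ergodic components and proves Main Theorem 3. Section~\ref{perturb} contains the main new step, a perturbation that creates recurrence while hardly moving the components. Main Theorems 1 and 2 are proved in Section~\ref{final}.

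\section{Preliminaries}\label{prelim}

\subsection{Definitions and standard theorems}
We write $|X|$ for area and $m$ for normalized spherical area. The \emph{density} of $X$ in $Y$ is $|X\cap Y|/|Y|$. A set is \emph{invariant} if $f^{-1}(X)=X$ up to a null set. Such a set is $2\pi i$-periodic. We use the Koebe theorems, the Vitali covering theorem, and three facts about an exponential map $f$ with Julia set $J$.
\begin{itemize}
\item[(F1)] If an open set $V$ meets $J$ and $K\subset\CC\setminus\{0\}$ is compact, then $f^n(V)\supset K$ for all large $n$ \cite[Lemma 2.2]{Ba}.
\item[(F2)] If $f^n(0)\to\infty$, then $J=\CC$ \cite{BR}.
\item[(F3)] The set of $z$ with $f^n(z)\to\infty$ has zero area \cite[\S7]{EL}.
\end{itemize}

The transfer operator $L_\la\varphi(w)=\sum_{f_\la(z)=w}\varphi(z)|f_\la'(z)|^{-2}$ is a contraction of $L^1(\CC)$. Since $L_\la\varphi(w)=|\la|^{-2}L_1\varphi(w/\la)$, the map $\la\mapsto L_\la^n\varphi$ is continuous into $L^1$. Let $\varphi_0$ be the density of $m$ with respect to area, and put
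$$G_\la^N=\sum_{n=0}^NL_\la^n\varphi_0,\qquad G_\la=\sum_{n=0}^\infty L_\la^n\varphi_0.$$
Then $G_\la/\varphi_0$ is the Poincar\'e series. The first lemma is a form of Hopf's criterion.

\begin{lemma}\label{hopf}
Suppose $G_\la=\infty$ almost everywhere on an open set meeting $J$. Then $G_\la=\infty$ almost everywhere, $f=f_\la$ is recurrent, $J=\CC$, and almost every orbit is dense.
\end{lemma}

\begin{proof}
The first claim follows from (F1) and $G_\la(f(z))\geq G_\la(z)|f'(z)|^{-2}$. If $W$ is the set of points of $X$ that never return to $X$, the sets $f^{-n}(W)$ are disjoint. Hence $\int_WG_\la=\sum m(f^{-n}W)\leq1$, and $W$ is null.

Let $V$ be an open set meeting $J$, and let $K$ be the set of points whose orbits avoid $V$. No point of $f^{-1}(K)\setminus K$ returns to this set, so it is null. Thus every $V\cap f^{-n}(K)$ is null, and $K$ is null by (F1). It follows that $\omega(z)\supset J\cup\{z\}$ for almost every $z$. A Fatou point with $z\in\omega(z)$ lies on an attracting cycle or in a Siegel disk, and then $\omega(z)$ misses $J$. So the Fatou set is empty.
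\end{proof}

\begin{lemma}\label{limits}
\textup{(a)} If $\la_n\to\la$ and $X_n$ is $f_{\la_n}$-invariant, every weak-$*$ limit $h$ of the indicator functions of the $X_n$ satisfies $h\circ f_\la=h$ almost everywhere.

\textup{(b)} Let $E$ be an ergodic component of $f_\la$, let $A$ be measurable and let $\gamma>0$. There is an $\eps>0$ with the following property. If $|\la'-\la|\leq\eps$, $m(E\triangle E')\leq\eps$, and $X\subset E'$ is $f_{\la'}$-invariant, then
$$|m(X\cap A)\,m(E')-m(X)\,m(A\cap E')|<\gamma.$$
\end{lemma}

\begin{proof}
For (a), pass to the limit in $\int_{X_n}(L_{\la_n}\varphi-\varphi)=0$, $\varphi\in L^1$. If (b) fails, take counterexamples with $\eps\to0$ and a weak-$*$ limit $h$. It is invariant and vanishes off $E$, so it is constant on $E$. The left side of the inequality then tends to $0$, a contradiction.
\end{proof}

We measure large numbers with the super-logarithm $\alpha:[1,\infty)\to[0,\infty)$, defined by
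$$\alpha(x)=\log x\ \text{ on }[1,e],\qquad \alpha(e^x)=\alpha(x)+1.$$
Let $\beta=\alpha^{-1}$, so that $\log\beta(t)=\beta(t-1)$. The function $\alpha$ is $1$-Lipschitz, and $\alpha(x)=3+\alpha(\log\log\log x)$ for large $x$. Since $\log\log x$ grows faster than any power of $\alpha(x)$, for large $x$ we have
\begin{equation}\label{a1}
|\alpha(y)-\alpha(x)|\leq\alpha(x)^{-3}\quad\text{whenever } x^{1/3}\leq y\leq x^3.
\end{equation}
Consequently, for fixed $\eta>0$,
\begin{equation}\label{a2}
\beta(t-\eta)=\beta(t)^{o(1)}\quad\text{as }t\to\infty.
\end{equation}

\subsection{Outline of the proof}
A point with real part $-L\ll0$ is mapped to within about $e^{-L}$ of $0$. It then follows the singular orbit until the derivative along that orbit reaches $e^L$. By prescribing the singular orbit we can therefore decide, for each depth $L$, where the points of that depth are released.

We first do this so that typical orbits go ever deeper while $\alpha(L)$ mod $1$ stays near one of $k$ values, called colors. The colors are the ergodic components. We then alter the singular orbit in one range of depths, so that about half of the points of one color are spread over a chosen bounded set of the same color. This increases $G_\la$ by a definite amount and changes the color of very few points. Repeating the step makes $G_\la$ infinite.

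Following typical orbits through nested pullbacks of squares is the method of \cite{McM1,Re,Lyu2,CJK2}. Singular orbits that make long stays near repelling fixed points appear in \cite{CW}. The final passage to a limit is in the spirit of Anosov and Katok \cite{AK}; see also \cite{WZ,CW}.

\subsection{Exponential maps with prescribed singular orbit}\label{words}
Fix a bifurcation parameter $\la_0$. Let $U$ be an arbitrarily small open disk about it on which $|\log\la-\log\la_0|<1/10$. The letters $c,C$, and the constants in $O(\cdot)$ and $\asymp$, denote positive numbers that depend only on $U$.

On $H=\{\im z>100\}$ the map $f_\la$ has the inverse branches
$$\ell_s(z)=\operatorname{Log}z-\log\la+2\pi is,\qquad|\ell_s'|\leq1/100.$$
Fix $s_*$ so that $\im\ell_s>200$ for all $s\geq s_*$ and $\la\in U$, and write $\ell_*=\ell_{s_*}$. Let $z_*$ be the fixed point of $\ell_*$ for $\la=\la_0$, and put $B_r=D(z_*,r)$. For every $\la\in U$ we have $\ell_*(B_{20})\subset B_{1/2}$. So $f_\la$ has a repelling fixed point $p(\la)\in B_{1/2}$, depending holomorphically on $\la$.

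A \emph{palette} is a finite set $\Theta\subset\RR/\ZZ$ with at least two elements, called \emph{colors}. A \emph{mark} of color $\theta$ is a real number $t\equiv\theta$ mod $1$. Choose $\delta>0$ so that distinct marks differ by at least $10\delta$. Then $\delta\leq1/20$, and consecutive marks differ by at most $1-10\delta$. For large $j$, let $t(j)$ be the mark nearest to $\alpha(j)$, the smaller one in case of a tie, and put
$$T_j=\beta(t(j)),\qquad s_j=\lfloor T_j\rfloor.$$
By \eqref{a2}, $\log s_j\leq\beta(\alpha(j)-1/2)=j^{o(1)}$.

For $w\in H$ we have $|\ell_s(w)-\ell_s(z_*)|\leq\log|w|+C$. Telescoping gives
\begin{equation}\label{tele}
|\ell_{s_j}\circ\cdots\circ\ell_{s_n}(w)-2\pi is_j|\leq C+\sum_{i=j}^{n-1}\frac{\log s_{i+1}}{100^{i-j}}+\frac{\log|w|}{100^{n-j}}.
\end{equation}
It also shows that $a_j(\la)=\lim_n\ell_{s_j}\circ\cdots\circ\ell_{s_n}(z_*)$ exists uniformly on $U$. For large $j$, the holomorphic functions $a_j:U\to H$ satisfy $f_\la(a_j)=a_{j+1}$ and $\log|a_j|\leq2j$.

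\begin{defn}
A parameter $\la\in U$ is \emph{$\Theta$-regular} if $f_\la^j(0)=a_j(\la)$ for all large $j$.
\end{defn}

None of the functions $f_\la^j(0)-a_j(\la)$ and $f_\la^j(0)-p(\la)$ vanishes identically. Otherwise all later iterates of $0$ would lie in $H$ throughout $U$, and would form a normal family.

\begin{lemma}\label{exist}
For every palette $\Theta$ there is a $\Theta$-regular parameter.
\end{lemma}

\begin{proof}
The functions $f_\la^n(0)/p(\la)$, $n\geq1$, omit $0$ and $\infty$. By Montel's theorem one of them takes the value $1$ in $U$. For this $n$, the functions $\ell_*^{N-n}(a_N)$ converge uniformly to $p$ as $N\to\infty$. By Hurwitz's theorem, $f_\la^n(0)=\ell_*^{N-n}(a_N(\la))$ has a solution in $U$ for large $N$.
\end{proof}

Let $\la$ be $\Theta$-regular, let $\theta\in\Theta$, and let $t_*$ be a large mark of color $\theta$. Let $[j_-,j_+]$ be the interval of integers $j$ with $|\alpha(j)-t_*|\leq4\delta$. We regard $a_N$ as the infinite word $\ell_{s_N}\ell_{s_{N+1}}\cdots$, and modify this word in one of two ways.

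\smallskip
\noindent\textbf{(S) Splitting.} Fix $0<\eta<1/2$ with $\theta'=\theta+\eta\notin\Theta$. Put $\Theta'=\Theta\cup\{\theta'\}$, and take $\delta$ small enough for $\Theta'$. For $j\in[j_-,j_+]$ redefine $t(j)=t_*+\eta$. For $j>j_+$ define $t(j)$ using $\Theta'$. We still have $\log s_j=j^{o(1)}$.

\smallskip
\noindent\textbf{(R) Returning.} Put $\Theta'=\Theta$. A \emph{block} is a branch $g$ of $f_\la^{-n}$, $n\geq1$, that is univalent on $B_{20}$ and satisfies $g(z_*)\in B_{3/2}$ and $|g'(z_*)|\leq10^{-4}$. We treat it as one letter occupying $n$ positions. For parameters near $\la$ it continues to a branch that maps $B_{10}$ into $B_2$ with $|g'|\leq1/100$. Fix blocks $g_1,\ldots,g_q$, independent of $t_*$. Starting at position $j_-$, repeat the word $g_1\cdots g_q$ until position $j_+/2$ is first passed. Fill the remaining positions up to $j_+$ with $\ell_*$. These last letters carry $a_{j_++1}$ into $B_1$, so the new word makes sense.

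\smallskip
In both cases, if a letter begins at position $j$, the new word from there on defines a holomorphic function $a_j'$. Its domain is a neighborhood of $\la$ independent of $t_*$. We have $\im a_j'>190$, and backward induction gives $\log|a_j'|\leq2j$ for large $j$. Fix a large $N$ with $f_\la^N(0)=a_N(\la)$. Then $|a_N'-a_N|\leq Cj_-100^{N-j_-}\to0$ as $t_*\to\infty$. By Hurwitz's theorem there are parameters $\la'$ with
$$f_{\la'}^N(0)=a_N'(\la'),\qquad\la'\to\la\ \text{ as }t_*\to\infty.$$
They are $\Theta'$-regular. We call them \emph{modifications} of $\la$.

\subsection{The behavior of $f$ in the asymptotic tract of $0$}
Let $f$ be either $f_\la$, with $\la$ regular, or a modification $f_{\la'}$ with $t_*$ large. Put
$$v_j=f^j(0),\qquad b_j=f(0)\,(f^j)'(0),\qquad h_j=\log|b_j|,$$
and let $\psi_j$ be the branch of $f^{-j}$ with $\psi_j(v_j)=0$. Thresholds for ``large'' and terms $o(1)$ may depend on $\la$ and $\delta$, but are uniform in $t_*$.

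For $f_\la$ we call every large $j$ \emph{ordinary}. For a modification, a large $j$ is ordinary if $|\alpha(j)-t_*|\geq5\delta$, and in case (S) also if $|\alpha(j)-t_*|\leq3\delta$.

\begin{lemma}\label{tract}
\textup{(a)} If $j$ is large and a letter begins at $j$, then $\psi_j$ is univalent on $D(v_j,8)$ and $\alpha(h_j)=\alpha(j)+o(1)$.

\textup{(b)} If $j$ is ordinary, then $\psi_j$ is univalent on $D(v_j,T_j)$, and
$$|v_j-2\pi iT_j|\leq\beta(t(j)-5\delta),\qquad h_j-h_{j-1}=\log T_j+O(1)=h_j^{o(1)}.$$
On the half-plane $|b_je^z|\leq T_j/10$, the map $f^{j+1}$ is $f$ followed by a univalent map, and
\begin{equation}\label{ride}
f^{j+1}(z)-v_j\ \text{ and }\ (f^{j+1})'(z)\ \text{ both equal }\ b_je^z\bigl(1+O(|b_je^z|/T_j)\bigr).
\end{equation}

\textup{(c)} For $f=f_\la$ we have $\re v_j\to+\infty$. For $z$ in the half-plane of \textup{(b)}, the real parts of $f(z),\ldots,f^j(z)$ are bounded below independently of $j$ and $z$.
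\end{lemma}

\begin{proof}
Each letter is univalent, with derivative at most $1/100$, on the disk of radius $8$ about the point of the singular orbit to which it is applied. So the letters carry $D(v_j,8)$ into a tiny disk about $v_N$. There the local inverse of $f^N$ is defined for all parameters near $\la$.

Each letter contributes at least $\log100$ to $h_j$, and the lengths of the letters are bounded independently of $t_*$. Thus $h_j\geq\sqrt j$. Also $h_j-h_{j-1}=\log|v_j|\leq2j$ for large $j$, since points inside blocks stay in a fixed bounded set. Thus $h_j\leq j^3$, and \eqref{a1} gives (a).

If $j$ is ordinary and $j\leq i\leq2j$, then $t(i)$ is $t(j)$ or the next mark, so $\log s_i\leq\beta(t(j)-10\delta)$. Now \eqref{tele} with $n=2j$ gives the estimate for $v_j$, and hence that for $h_j-h_{j-1}$. The letter at position $j-1$ maps $D(v_j,T_j)$ into $D(v_{j-1},1)$, so $\psi_j$ is univalent on $D(v_j,T_j)$. Koebe's theorems give \eqref{ride}.

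Finally, $\re v_j=\log|v_{j+1}/\la|\to+\infty$, and $f^{i+1}(z)$ is within distance $1$ of $v_i$ for $i<j$. This proves (c).
\end{proof}

\section{Disjoint invariant sets of positive Lebesgue measure}\label{sets}

Tile the plane by a fixed grid of closed squares of side $2\pi$, with sides parallel to the axes. For a square $Q$, let $x_Q$ be the real part of its center, and let $Q^*$ be the concentric closed disk of radius $20$. Put $\sigma_j=\exp\sqrt{\log T_j}$. By \eqref{a1}, applied to the logarithms,
\begin{equation}\label{range}
\alpha(r)=t(j)+O(t(j)^{-3})\quad\text{for }\sigma_j\leq r\leq T_j.
\end{equation}

Call $Q$ \emph{admissible} if $\sigma_j\leq e^{h_j+x_Q}\leq T_j/\sigma_j$ for some ordinary $j$. Taking the least such $j$, put
$$F_Q=f^{j+1},\qquad r_Q=e^{h_j+x_Q},$$
and call $t(j)$ the \emph{target} of $Q$.

Fix a large $t_0$, let $t\geq t_0$ be a mark, and suppose that
\begin{equation}\label{window}
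\bigl|\alpha(|x_Q|)-t\bigr|\leq\delta-1/t.
\end{equation}
If $Q$ is admissible, we call it a \emph{left square of mark $t$}. By Lemma~\ref{tract}, its index satisfies $\alpha(j)=\alpha(|x_Q|)+o(1)$, so its target is $t$. The one exception is $t=t_*$ in case (S), where the target is $t_*+\eta$. In that case we use marks of color $\theta'$ only beyond $t_*$.

If instead $x_Q>0$, we call $Q$ a \emph{right square of mark $t$}. We then put $F_Q=f$ and $r_Q=|f(0)|e^{x_Q}$, and the target is $t+1$. Being a right square does not depend on the parameter.

In all cases $F_Q$ is injective on the interior of $Q$. A \emph{child} of $Q$ is a set $(F_Q|_Q)^{-1}(Q')$, where $Q'$ is a left or right square whose mark is the target of $Q$, and $Q'^*\subset F_Q(\operatorname{int}Q)$.

\begin{lemma}\label{children}
Let $Q$ be an admissible or right square with large target $t$, where $t\neq t_*$ in case \textup{(R)}. Then $|\alpha(r_Q)-t|\leq\delta$, and the children cover all but a fraction $t^{-2}$ of $Q$. The left children and the right children each cover at least a third of $Q$.
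\end{lemma}

\begin{proof}
Write $r=r_Q$. By \eqref{a1}, \eqref{range} and \eqref{window},
$$|\alpha(r)-t|\leq\delta-1/(t-1)+O(t^{-3}).$$
So every square $Q'$ with $\sqrt r\leq|x_{Q'}|\leq30r$ satisfies \eqref{window}.

By \eqref{ride} and \eqref{a2}, on $Q$ we have $F_Q(z)=w+be^z(1+o(1))$, where $|b|e^{x_Q}=r$ and $\re w=o(r)$. Also $|F_Q'|\asymp r$. Thus $F_Q(Q)\subset D(w,25r)$, and $\re F_Q>0$ on a fraction $1/2+o(1)$ of $Q$.

A point of $Q$ can fail to lie in a child for three reasons. It may be within $C/r$ of $\partial Q$. Its image may lie in a square with $|x_{Q'}|<\sqrt r$; this accounts for a fraction $O(r^{-1/2})$. Or its image may lie in a non-admissible square with $\sqrt r\leq-x_{Q'}\leq30r$.

By Lemma~\ref{tract}, the interval $[\sqrt r,30r]$ is covered by intervals $[h_{j-1},h_j]$ with $|\alpha(j)-t|\leq3\delta$. These $j$ are ordinary and share a value $T=T_j\geq\beta(t)$. The intervals have length $\log T+O(1)=o(r)$. A square is admissible unless $-x_{Q'}$ is within $\sqrt{\log T}+O(1)$ of an endpoint. So the third reason accounts for a fraction $O((\log T)^{-1/2})$. The three fractions sum to less than $t^{-2}$.
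\end{proof}

A point of a child of $Q$ is mapped by $F_Q$ into a square $Q'$. If the image lies in a child of $Q'$, we continue. The resulting finite or infinite sequence of squares is the \emph{chain} of the point.

A \emph{tile of type $Q'$} is a set $\psi(Q')$, where $\psi$ is a branch of an inverse iterate of $f$ that is univalent near $Q'^*$. We call $\psi(Q'^*)$ its \emph{extension}. By Koebe's theorem, $\psi$ has universally bounded distortion on $Q'$. The points of $Q$ whose chains begin in a given way form a tile, and along an infinite chain the extensions of these tiles shrink to a point.

\begin{lemma}\label{chains}
Let $Q$ be a left or right square of mark $t$, not of color $\theta$ in case \textup{(R)}. All but a fraction $C/t$ of its points have infinite chains. Almost every infinite chain has infinitely many left squares, and has at most $u$ squares of mark $u$ for all large $u$.
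\end{lemma}

\begin{proof}
Choose a point of $Q$ at random, and condition on its chain up to a square of mark $u$. By Lemma~\ref{children} and bounded distortion, the chain stops there with probability at most $Cu^{-2}$. The next square is a left square with probability at least $c$, and a right square with probability at least $c$.

Marks never decrease along a chain, and they increase by $1$ after a right square. So the probability of more than $n$ squares of a given mark is at most $(1-c)^{n-1}$. The probability of ever stopping is therefore at most $C\sum_{n\geq0}(t+n)^{-2}\leq C/t$. The other assertions follow from the same bounds and the Borel--Cantelli lemma.
\end{proof}

For the rest of this section, $f=f_\la$ with $\la$ a $\Theta$-regular parameter. By (F2), $J=\CC$. All marks in a chain now have the same color, and almost every infinite chain contains exactly one right square of each large mark of that color.

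Let $E_\theta=E_\theta(\la)$ be the set of points some iterate of which has an infinite chain of color $\theta$. It is invariant and has positive area. By Lemmas~\ref{tract}(c) and~\ref{chains}, almost every $z\in E_\theta$ has $\liminf\re f^n(z)=-\infty$, and $\alpha(-\re f^n(z))$ is within $\delta$ of $\theta$ mod $1$ whenever $-\re f^n(z)$ is large enough. So the sets $E_\theta$ are disjoint up to null sets. Together with the next lemma, this also shows that they do not depend on $\delta$ or $t_0$.

\begin{lemma}\label{full}
The set $E=\bigcup_\theta E_\theta$ has full area.
\end{lemma}

\begin{proof}
Since every large $j$ is ordinary, admissible squares fill a fraction $1-o(1)$ of the strip $-r<\re z<0$ as $r\to\infty$. By Lemmas~\ref{children} and~\ref{chains}, the density of $E$ in an admissible square tends to $1$ as $x_Q\to-\infty$. Hence
\begin{equation}\label{half}
\bigl|\{|z|<r,\ \re z<0\}\setminus E\bigr|=o(r^2).
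\end{equation}

We claim that $E$ has density at least $c$ in \emph{every} square $Q$ far to the left. Fix a small constant $c_1$, and let $j$ be the first index with $\rho=e^{h_j+x_Q}\geq c_1$. Then $\rho\leq7c_1T_j$. By \eqref{ride}, $f^{j+1}$ maps a subset of $Q^*$ conformally onto $\Delta=D(v_j+\rho,\rho/2)$, with derivative $\asymp\rho$. The disk $\Delta$ contains at least $c\rho^2$ disjoint disks $D(\zeta,c_1/4)$ with $\zeta-v_j\in\RR_++2\pi i\ZZ$. Each of them is mapped by $f$, with bounded distortion, over the disk $D(f(\zeta),c|f(\zeta)|)$. Here $|f(\zeta)|\geq|v_{j+1}|$ and $\arg f(\zeta)=\arg v_{j+1}\to\pi/2$. By \eqref{half}, $E$ has density at least $1/3$ in this last disk. The claim follows by invariance and periodicity.

Suppose the complement of $E$ has positive area. By (F3) it has a density point $z$ whose orbit $z_n$ does not tend to infinity. It suffices to find $\eta>0$ and infinitely many $n$ such that $D(z_n,2\eta)$ misses the singular orbit and the density of $E$ in $D(z_n,\eta)$ is bounded below. Indeed, these disks pull back to $z$ with bounded distortion, and the pullbacks shrink by (F1), contradicting the choice of $z$.

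If $\liminf\re z_n=-\infty$, the claim provides such disks with $\eta=10$. Otherwise $\re z_n$ is bounded below and has a bounded subsequence. By (F1), $E$ has positive area in every disk. By periodicity and compactness, it is then enough to find a subsequence with bounded real parts that stays away from the singular orbit.

Suppose there is none. As $\re v_j\to+\infty$, the orbit accumulates at some $v_j$; take $j$ minimal. Then $j>0$, since $\re z_n$ is bounded below. The predecessors of the points tending to $v_j$ have bounded real parts, so they accumulate at some $v_i$ with $v_{i+1}=v_j$. The points of the singular orbit are distinct, so $i=j-1$. This contradicts minimality.
\end{proof}

\begin{lemma}\label{ergodic}
Each $E_\theta$ is an ergodic component.
\end{lemma}

\begin{proof}
For a mark $t$ of color $\theta$, put $T=\beta(t)$ and $\sigma=\exp\sqrt{\log T}$. Let $\nu_t$ be the probability measure on the annulus $\sigma\leq|w-2\pi iT|\leq T/\sigma$ with density proportional to $|w-2\pi iT|^{-2}$. We show that $\nu_t(X)\to1$ for every invariant $X\subset E_\theta$ of positive area. Two such sets then cannot be disjoint.

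Some density point of $X$ has an infinite chain containing a right square $Q$ of mark $t-1$ for every large $t$ of color $\theta$. The density of $X$ in $Q$ tends to $1$. With $r=r_Q$, the annulus $f(Q)$ contains the rectangle $[-2r,-r]\times[-r,r]$. So, in the cylinder $\CC/2\pi i\ZZ$, the density of $X$ in $\{r\leq-\re z\leq2r\}$ tends to $1$. The same then holds in some $S=\{h_{j-1}\leq-\re z\leq h_j\}$ with $t(j)=t$.

By Lemma~\ref{tract}, \eqref{range} and \eqref{a2}, $|v_j-2\pi iT|=o(\sigma)$. So $f^{j+1}$ maps a subset of $S$ bijectively onto the support of $\nu_t$, with derivative $\asymp|w-2\pi iT|$ at the preimage of $w$. Since $|S|\asymp\log T$, it follows that $1-\nu_t(X)\leq C|S\setminus X|/|S|\to0$.
\end{proof}

\begin{proof}[Proof of Main Theorem 3]
Take a palette with $k$ colors and apply Lemmas~\ref{exist}, \ref{full} and~\ref{ergodic}.
\end{proof}

\section{Splitting the components and creating recurrence}\label{perturb}

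Let $\la$ be $\Theta$-regular and let $\la'$ be $\Theta'$-regular, where $\Theta'\supset\Theta$. Suppose each color in $\Theta'$ is assigned a parent in $\Theta$, old colors being their own parents. For $\theta\in\Theta$, let $\widetilde E_\theta$ be the union of the components of $f_{\la'}$ whose colors have parent $\theta$. We say that $\la'$ is \emph{$\eps$-close} to $\la$ if
$$|\la'-\la|+\sum_{\theta\in\Theta}m\bigl(E_\theta(\la)\triangle\widetilde E_\theta\bigr)<\eps.$$
Both families are partitions, so the sum equals $2\sum m(E_\theta(\la)\setminus\widetilde E_\theta)$.

We compare the two maps by means of tiles. Almost every point of $E_\theta(\la)$ lies in tiles with arbitrarily small extensions, whose types are right squares of color $\theta$ and arbitrarily large mark. Given $\eps>0$, Vitali's theorem therefore provides, for each $\theta$, finitely many disjoint tiles of this kind, with marks at least $1/\eps$, that cover $E_\theta(\la)$ up to $m$-measure less than $\eps$. We call them \emph{starting tiles}. We take their diameters less than $1$, so that $m$ is comparable to a multiple of area on each. They move continuously with the parameter and keep their types. We always choose them before $t_*$.

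\begin{prop}\label{split}
There is a $c_0>0$ with the following property. Let $\la$ be $\Theta$-regular, $\theta\in\Theta$ and $\eps>0$. Then there are a new color $\theta'$ with parent $\theta$, and a $(\Theta\cup\{\theta'\})$-regular $\la'$ that is $\eps$-close to $\la$, such that
$$m(E_\theta(\la')),\ m(E_{\theta'}(\la'))\leq(1-c_0)\,m(E_\theta(\la)).$$
\end{prop}

\begin{proof}
Choose starting tiles, and make modification (S) with $t_*$ large. By Lemma~\ref{chains}, all but a fraction $C\eps$ of each starting tile leads to infinite chains for $f_{\la'}$. Chains of colors other than $\theta$ keep their color. A chain of color $\theta$ changes to $\theta'$ if its first square of mark $t_*$ is a left square, and keeps its color if that square is a right square. So $\la'$ is $C\eps\,\#\Theta$-close to $\la$.

Each of the two alternatives has conditional probability at least $c$. For small $\eps$, both $E_\theta(\la')$ and $E_{\theta'}(\la')$ therefore have measure at least $c\,m(E_\theta(\la))$. Their measures sum to at most $m(E_\theta(\la))+C\eps\,\#\Theta$. Since $\eps$ is arbitrary, the proposition follows.
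\end{proof}

For a list of blocks $g_1,\ldots,g_q$, with repetitions allowed, put
$$y_l=g_l(z_*),\quad r_l=|g_l'(z_*)|,\quad A_l=\{10r_l\leq|z-y_l|\leq1\},$$
\begin{equation}\label{udef}
\Lambda=\sum_l\log\frac1{r_l},\qquad u(z)=\frac1\Lambda\sum_l\frac{\mathbf 1_{A_l}(z)}{|z-y_l|^2}.
\end{equation}
Note that $\int u\leq2\pi$. Up to bounded factors, $u$ will describe where points are released while the singular orbit runs through the blocks. The next lemma says that we can aim $u$ at any set of one color, while keeping it spread out.

\begin{lemma}\label{aim}
Let $\la$ be regular, let $Y\subset E_\theta\cap B_1$ have positive area, and let $\eps>0$. There is a list of blocks with $\log(1/r_l)\geq1/\eps$ for all $l$, such that
$$\int_{\CC\setminus Y}u\leq\eps\qquad\text{and}\qquad\int_Y\min(u,1)\geq c|Y|.$$
\end{lemma}

\begin{proof}
\emph{Step 1: blocks near a typical point.} Almost every $z\in Y$ is a density point of $Y$ and has an iterate whose chain is infinite and satisfies the conclusions of Lemma~\ref{chains}. Fix such a $z$, and let $t\to\infty$ through marks of color $\theta$. Let $Q$ be the right square of mark $t-1$ in the chain, and put $r=r_Q$. Let $\psi$ be the inverse branch on $Q^*$ that leads back to $z$, and let $d$ be the value of $|\psi'|$ at the center of $Q$. Then $d\to0$.

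The chain has at most $t^2$ squares before $Q$, and each expands by at most $C\beta(t-1+\delta)$. Since $\log r\geq\beta(t-1-\delta)$, \eqref{a2} gives
$$\log(1/d)\leq2t^2\beta(t-2+\delta)=o(\log r).$$
A branch of $f^{-1}$ maps $D(-r,r/2)$ to within distance $5$ of the center of $Q$. Let $\chi$ be this branch followed by $\psi$, so that $|\chi'|\asymp d/r$. The set $\chi(D(-r,r/4))$ contains a disk $D=D(\zeta,\rho)$ with $\rho\asymp d$ and $|\zeta-z|\leq C\rho$.

Let $w\in D(-r,r/4)$, and choose $j$ with $h_{j-1}\leq-\re w<h_j$. Then $t(j)=t$. Put $\kappa=\beta(t-5\delta)=r^{o(1)}$. The set $\ell_{s_j}(B_{20})$ lies within distance $C$ of $2\pi iT_j$. By Lemma~\ref{tract}(b) and (c), its points are at distance between $1$ and $2\kappa$ from $v_j$. So there are univalent branches $f^{-1}\circ\psi_j\circ\ell_{s_j}$ on $B_{20}$. By \eqref{ride}, their derivatives have modulus between $c/\kappa$ and $C$, and their real parts are $-h_j+O(\log\kappa)$. As $\log T_j=o(\kappa)$, one of these branches has image in $D(w,\kappa)$. We follow it by $\chi$.

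Put $R=C\kappa d/r$. We have shown that every point of $D$ is within $R$ of $g(z_*)$ for some block $g$ with $|g'(z_*)|\leq R$, where, uniformly,
\begin{equation}\label{scales}
\rho=r^{-o(1)},\qquad R=r^{-1+o(1)},\qquad|g'(z_*)|=r^{-1+o(1)}.
\end{equation}

\emph{Step 2: one disk.} Choose one such block for each point of a square lattice of spacing $3R$ in $D(\zeta,\rho/2)$. This gives $n\asymp\rho^2/R^2$ blocks. Let $\Lambda_D$ and $u_D$ be given by \eqref{udef} for this list. By \eqref{scales}, $\Lambda_D=(1+o(1))\,n\log r$.

Let $u_D'\leq u_D$ be obtained by keeping only the terms with $10R\leq|\,\cdot-y_l|\leq\rho/8$. It is supported in $D$, and
$$\int u_D'=\frac{2\pi n\log(\rho/80R)}{\Lambda_D}\to2\pi.$$
Hence $\int(u_D-u_D')\to0$. Counting the points $y_l$ in dyadic annuli shows that $\Lambda_Du_D'\leq CR^{-2}\log r$ everywhere, and that $\Lambda_Du_D'\geq cR^{-2}\log r$ on $D(\zeta,\rho/4)$. So $u_D'\leq C/|D|$ everywhere, and $u_D'\geq c/|D|$ on $D(\zeta,\rho/4)$.

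The density of $Y$ in $D$ tends to $1$. So for large $t$ we have $D\subset B_{3/2}$, all $\log(1/r_l)\geq1/\eps$, and
\begin{equation}\label{onedisk}
\int_{\CC\setminus Y}u_D\leq\eps,\qquad\bigl|\{u_D\geq c/|D|\}\cap Y\cap D\bigr|\geq|D|/20.
\end{equation}

\emph{Step 3: many disks.} Almost every point of $Y$ is the center of a disk of radius $C\rho$ containing such a $D$. By the Vitali covering lemma, there are finitely many disjoint such disks $D_i$ of total area $a\geq c|Y|$. Also $a\leq|B_{3/2}|$. Concatenate their lists, repeating the list of $D_i$ so often that its share of $\Lambda$ is at least $|D_i|/2a$. Then $u$ is the convex combination of the $u_{D_i}$ with these shares as weights. By \eqref{onedisk}, $\int_{\CC\setminus Y}u\leq\eps$, and $u\geq c$ on a subset of $Y$ of area at least $a/20$.
\end{proof}

\begin{prop}\label{return}
Let $\la$ be $\Theta$-regular, let $Y\subset E_\theta\cap B_1$ have positive area, and let $\eps>0$ and $n_0\geq1$. There are a $\Theta$-regular $\la'$ that is $\eps$-close to $\la$, and a function $u\geq0$ with $\int_Y\min(u,1)\geq c|Y|$, such that
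$$G_{\la'}\geq G_{\la'}^{n_0}+c|Y|\,u\quad\text{almost everywhere}.$$
\end{prop}

\begin{proof}
We may assume $\eps$ is small. Take the blocks of Lemma~\ref{aim}. The function $u$ is bounded and has compact support. So we can choose starting tiles whose extensions have diameter less than $\min r_l$, and such that the union $V$ of those of color $\theta$ satisfies $\int_{\CC\setminus V}u<2\eps$. Make modification (R), and write $f=f_{\la'}$. For large $t_*$ these properties persist, and Koebe's theorem gives $g_l(B_3)\subset D(y_l,5r_l)$.

\emph{Step 1: where points are released.} Say that $j$ has type $l$ if the block $g_l$ begins at position $j$, and let $j'$ be the position of the next letter. Then $|v_j-y_l|<5r_l$ and
$$h_{j'}-h_j=\log(1/r_l)+O(1).$$
So $h_j$ increases by $\asymp\Lambda$ over one period $g_1\cdots g_q$. By Lemma~\ref{tract}(a), on $A_l$ we have $|\psi_j(z)|\asymp e^{-h_j}|z-y_l|$ and $|\psi_j'(z)|\asymp e^{-h_j}$.

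Consider $Z_j=f^{-1}(\psi_j(A_l))$ as a subset of the cylinder $\CC/2\pi i\ZZ$. These sets are pairwise disjoint, since $g_l(B_3)$ lies in the hole of $A_l$. They have two further properties.
\begin{itemize}
\item[(i)] $Z_j$ contains $\{h_j+C\leq-\re z\leq h_{j'}-C\}$ and is contained in $\{h_j-C\leq-\re z\leq h_{j'}+C\}$.
\item[(ii)] $f^{j+1}$ maps $Z_j$ bijectively onto $A_l$, and carries area to a measure with density $\asymp|z-y_l|^{-2}$.
\end{itemize}

\emph{Step 2: colors are preserved.} Pull back to $Z_j$ each starting tile of color $\theta$ whose extension lies in $A_l$. This gives disjoint tiles whose extensions have diameter at most $C$. The other starting tiles of color $\theta$ that meet $A_l$ lie within $r_l$ of $\partial A_l$. By (i) and (ii), the part of $\{h_j\leq-\re z\leq h_{j'}\}$ left uncovered has area at most
$$C+C\int_{A_l\setminus V}|z-y_l|^{-2}.$$
Over one period this sums to at most $Cq+C\eps\Lambda\leq C\eps\Lambda$.

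Let $Q$ be a right square of mark $t_*-1$, and put $r=r_Q$. Then $|\alpha(r)-t_*|\leq\delta$, and $r$ is much larger than $\Lambda$. By Lemma~\ref{tract}(a), the interval $[\sqrt r,30r]$ is covered by the intervals $[h_j,h_{j'}]$ of at most $Cr/\Lambda$ periods. Lift the pulled-back tiles to the plane, and keep those whose extensions lie in the left half of $f(\operatorname{int}Q)$. They cover that half up to area $C\eps r^2$. Call their preimages in $Q$ the \emph{returning children} of $Q$. As in Lemma~\ref{children}, the right children cover the other half of $Q$ up to a fraction $O(r^{-1/2})$.

Now redefine chains of color $\theta$ by using returning children in place of left children at these squares $Q$. Left squares of mark $t_*$ then never occur. Every child is still a tile whose extension lies in its parent square, so the distortion bound is unchanged.

Consider a chain at the type of a starting tile. By the proof of Lemma~\ref{chains}, it stops before reaching a right square of mark $t_*-1$ with conditional probability at most $C\eps$. At that square it stops with probability at most $C\eps$, and it passes to a right square of mark $t_*$ with probability at least $c$. Otherwise it returns to the type of a starting tile of color $\theta$ and tries again. The expected number of attempts is at most $1/c$. Once it has passed, the chain is of the usual kind, and stops with probability at most $C/t_*$.

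Hence all but a fraction $C\eps$ of each starting tile of color $\theta$ lies in $E_\theta(\la')$. For the other colors the same follows from Lemma~\ref{chains}. So $\la'$ is $C\eps\,\#\Theta$-close to $\la$, which suffices because $\eps$ is arbitrary.

\emph{Step 3: the Poincar\'e series grows.} Inside the starting tiles of color $\theta$, consider the tiles $P$ formed by following chains up to their first right square of mark $t_*-1$. They have disjoint interiors, and for small $\eps$,
$$\sum m(P)\geq m(E_\theta(\la))/2\geq c|Y|.$$
Fix $P$, with $f^n(P)=Q$ and $r=r_Q$. The annulus $f(Q)$ contains $[-2r,-r]\times[-r,r]$. So the image of $m|_P$ under $f^{n+1}$, projected to the cylinder, has density at least $c\,m(P)/r$ on $\{r\leq-\re z\leq2r\}$.

By (i), for each $l$ this set contains $Z_j$ for at least $cr/\Lambda$ indices $j$ of type $l$. By (ii), for each such $j$ the image of $m|_P$ under $f^{n+j+2}$ has density at least $c\,m(P)r^{-1}|z-y_l|^{-2}$ on $A_l$. The times $n+j+2$ are distinct, and they exceed $n_0$ when $t_*$ is large. Summing over $j$ and $l$, the terms of $G_{\la'}-G_{\la'}^{n_0}$ that come from $P$ total at least $c\,m(P)\,u$. Now sum over $P$.
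\end{proof}

The gain in Proposition~\ref{return} does not depend on $\eps$, so the step can be repeated. For $M\geq1$ put
$$\Gamma_M(\la)=\int_{B_1}(M-G_\la)^+=\inf_n\int_{B_1}(M-G_\la^n)^+.$$
As an infimum of continuous functions, $\Gamma_M$ is upper semicontinuous.

\begin{cor}\label{diverge}
Let $\la$ be $\Theta$-regular, $M\geq1$ and $\gamma>0$. There is a $\Theta$-regular $\la'$ that is $\gamma$-close to $\la$ and has $\Gamma_M(\la')<\gamma$.
\end{cor}

\begin{proof}
Suppose $\Gamma_M(\la)\geq\gamma$. Then $G_\la\leq M-\gamma/2\pi$ on a subset of $B_1$ of area at least $\gamma/2M$. Its intersection $Y$ with some $E_\theta$ has area at least $\gamma/(2M\,\#\Theta)$. Apply Proposition~\ref{return}. If $n_0$ is large and then $\eps$ is small, $\min(G_{\la'}^{n_0},M)$ is as close as we wish to $\min(G_\la,M)$ in $L^1(B_1)$. So, up to an arbitrarily small error, $\Gamma_M$ decreases by at least
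$$\int_Y\min\bigl(\gamma/2\pi,\ c|Y|u\bigr)\geq c|Y|\min\bigl(\gamma/2\pi,\ c|Y|\bigr).$$
This is bounded below in terms of $\gamma$, $M$ and $\#\Theta$. Since $\Gamma_M\leq\pi M$, a bounded number of steps brings $\Gamma_M$ below $\gamma$. In each step we take $\eps$ less than $\gamma$ divided by this number.
\end{proof}

\section{Main Theorems 1 and 2}\label{final}

\begin{proof}[Proof of Main Theorems 1 and 2]
We give each color one of three labels: \emph{atomic}, \emph{countable} or \emph{continuous}. If $k$ is finite, start with $k$ atomic colors. If $k=\infty$, start with one atomic and one countable color. If the complement of the ergodic components is to have positive area, add two continuous colors. In every case this is a palette $\Theta_0$, and Lemma~\ref{exist} gives a $\Theta_0$-regular parameter $\mu_0$.

We construct $\Theta_n$-regular parameters $\mu_n$ and numbers $\eps_n>0$ by induction. Let $W_1,W_2,\ldots$ list the rectangles with rational corners. Given $\mu_n$, with $\Gamma_n(\mu_n)<1/n$ if $n\geq1$, choose $\eps_n$ so small that the following hold.
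\begin{enumerate}
\item The closed disk of radius $\eps_n$ about $\mu_n$ lies in $U$, and $\eps_n<m(E_\theta(\mu_n))/2$ for all $\theta\in\Theta_n$.
\item If $n\geq1$, then $\eps_n\leq\eps_{n-1}/2$ and $\Gamma_n<1/n$ on that disk.
\item If $n\geq1$, then Lemma~\ref{limits}(b) holds with $\eps=\eps_n$ and $\gamma=1/n$, for every $E_\theta(\mu_n)$ and for $A=W_1,\ldots,W_n$.
\end{enumerate}
Use Proposition~\ref{split} to split each continuous color into two continuous colors, and the countable color into an atomic and a countable color. Then apply Corollary~\ref{diverge}. With small enough errors in these finitely many steps, we obtain a parameter $\mu_{n+1}$ that is $\eps_n/2$-close to $\mu_n$ and has $\Gamma_{n+1}(\mu_{n+1})<1/(n+1)$. We can also ensure that its components of non-atomic color have measure at most $(1-c_0/2)^{n+1}$.

The $\mu_n$ converge to some $\la\in U$ with $|\la-\mu_n|\leq\eps_n$. By (2), $G_\la=\infty$ almost everywhere on $B_1$, which contains the repelling fixed point $p(\la)$. By Lemma~\ref{hopf}, $f_\la$ is recurrent, its Julia set is the plane, almost every orbit is dense, and the Poincar\'e series diverges almost everywhere.

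Fix $n$ and $\theta\in\Theta_n$. As $n'\to\infty$, the union of the components of $f_{\mu_{n'}}$ whose colors descend from $\theta$ converges in measure to a set $F_\theta^n$, with
$$m\bigl(F_\theta^n\triangle E_\theta(\mu_n)\bigr)\leq\eps_n.$$
For each $n$ these sets partition the plane up to a null set. They have positive area by (1), and they are $f_\la$-invariant by Lemma~\ref{limits}(a). In particular, $f_\la$ is not ergodic.

If $\theta$ is atomic, then $F=F_\theta^n$ does not depend on $n$. By (3), every invariant $X\subset F$ satisfies $m(X\cap W_i)\,m(F)=m(X)\,m(W_i\cap F)$ for all $i$. So the indicator function of $X$ is constant almost everywhere on $F$, and $F$ is an ergodic component. Any other ergodic component would lie, for every $n$, in a set $F_\theta^n$ of non-atomic color. This is impossible, since those sets have measure at most $2(1-c_0/2)^n$. So there are exactly $k$ components. If there are continuous colors, their sets $F_\theta^0$ have positive area and meet no component. If there are none, the same bound shows that the components cover almost all of the plane.

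It remains to treat the radial points. Let $X=F_\theta^0$. By (F1), both $X$ and its complement have positive area in every disk. So each fills a definite fraction of every spherical disk of a given radius. The univalent pullbacks of small disks to a radial point shrink, again by (F1). By Koebe's theorem, a radial point is therefore a density point of neither set. Hence the radial points have zero area.

The disk $U$ about $\la_0$ was arbitrarily small, and this completes the proof.
\end{proof}

\end{document}
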